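\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\epsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Wiener Process with Reflection in Narrow Tubes:\\ Necessary and Sufficient Conditions for Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $x$-component of the reflected Wiener process in a planar tube whose width tends to zero, with no bound on the slopes of the walls. We prove that it converges to a given generalized diffusion $D_vD_u$ if and only if, after normalization, area converges to $v$ and extremal distance converges to $u$. We also give an explicit condition on the walls that is necessary and sufficient for the limit to be the one predicted by the widths of the cross-sections. This determines exactly how far the growth condition of Spiliopoulos can be relaxed, and it allows arbitrary sets of singular points. In higher dimensions, for tubes with a straight core and convergent volumes and resistances, convergence is equivalent to the absence of traps. We find the sharp size of star-shaped cross-sections below which traps cannot occur.
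\end{abstract}

\section{Introduction}

Let $V^{l,\e}$ and $V^{u,\e}$, $\e>0$, be nonnegative functions in $\mathcal C^3(\R)$ with positive sum $V^\e$, and let
\[
D^\e=\{(x,y)\in\R^2:\ -V^{l,\e}(x)\le y\le V^{u,\e}(x)\}.
\]
The two components of $\partial D^\e$ are called the lower and the upper wall. Our only standing assumption on the dependence on $\e$ is that the tube is narrow:
\begin{equation}\label{narrow}
V^\e\to0\ \text{ uniformly on compact sets, as }\e\downarrow0 .
\end{equation}
The Wiener process with normal reflection in $D^\e$ is the solution $Z^\e=(X^\e,Y^\e)$ of
\begin{equation}\label{sde}
Z^\e_t=z+W_t+\int_0^t\gamma^\e(Z^\e_s)\,dL^\e_s ,
\end{equation}
where $W$ is a standard Wiener process, $\gamma^\e$ is the inward unit normal and $L^\e$ is the boundary local time. We ask when $X^\e$ converges to a one-dimensional diffusion, and to which one.

Call a pair $(u,v)$ of strictly increasing real functions on $\R$ \emph{admissible} if $u$ is continuous, $v$ is right continuous, and the diffusion $X$ generated by Feller's operator $D_vD_u$ does not explode (see \cite{Feller,IM}). Thus $u$ is the scale function and $dv$ the speed measure. Corners of $u$ are points of asymmetry and atoms of $dv$ are points of delay. We write $X^\e\Rightarrow X$ if, for every $x$ and all initial points $(x_\e,y_\e)\in D^\e$ with $x_\e\to x$, the process $X^\e$ converges weakly in $\mathcal C[0,T]$, for every $T$, to $X$ started at $x$.

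If $V^\e=\e V$ and the profile is fixed and smooth, the limit has generator $(2V)^{-1}(Vf')'$; see \cite{FW93,FS}. In general this suggests the pair defined by
\begin{equation}\label{FJ}
\int_a^b\frac{2\e\,dx}{V^\e(x)}\to u(b)-u(a)\ \text{ for all }a<b,\qquad
\frac{V^\e(x)}{\e}\,dx\to dv\ \text{ vaguely}.
\end{equation}
Spiliopoulos \cite[Theorem 1.2]{Sp} proved convergence to this process when $0$ is the only singular point. He assumed that $V^\e>\zeta\e$ for some $\zeta>0$, that three derivatives of the walls are $O(\e)$ away from $0$, and that
\begin{equation}\label{growth}
\sup_{|x|\le1}\big(\e^{-1}|f_x|^3+|f_xf_{xx}|+\e|f_{xxx}|\big)\to0
\quad\text{for }f=V^\e,\,V^{l,\e},\,V^{u,\e}.
\end{equation}
He asked whether (\ref{growth}), which forces the slopes to be $o(\e^{1/3})$, can be weakened.

General pairs $(u,v)$ have been reached by an iterated limit, in which the tube collapses first and the profile degenerates afterwards; see Kim \cite{Kim}. The second step there is the one-dimensional theorem of Freidlin and Wentzell \cite{FW94}. Hsu \cite{Hsu} obtained delay in a single limit for networks of cylinders joined by balls in $\R^2$ and $\R^3$. For elliptic problems with locally periodic walls, Arrieta and Pereira \cite{AP1,AP2} computed homogenized limits, which in general differ from (\ref{FJ}).

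Our first theorem answers the question of \cite{Sp}. For $\delta>0$ let
\[
V^{j,\e}_\delta(x)=\min_{x'\in\R}\big[V^{j,\e}(x')+\delta|x-x'|\big],\quad j=l,u,
\qquad V^\e_\delta=V^{l,\e}_\delta+V^{u,\e}_\delta .
\]
So $V^\e_\delta$ is positive, and it is the width of the largest tube inside $D^\e$ whose walls have slopes at most $\delta$.

\begin{thm}\label{T1}
Assume (\ref{narrow}), and assume (\ref{FJ}) for an admissible pair $(u,v)$. Then $X^\e\Rightarrow X$ if and only if
\begin{equation}\label{Lip}
\lim_{\e\downarrow0}\ \e\int_a^b\Big(\frac1{V^\e_\delta(x)}-\frac1{V^\e(x)}\Big)dx=0
\quad\text{for all }a<b\text{ and }0<\delta\le1 .
\end{equation}
\end{thm}

The second theorem dispenses with (\ref{FJ}) as well. Let $\Gamma_x$ be the cross-section of $D^\e$ at $x$, and let $D^\e(a,b)=D^\e\cap\{a\le x\le b\}$. The extremal distance, or resistance, $\lambda^\e(a,b)$ is defined by
\begin{equation}\label{lambda}
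\frac1{\lambda^\e(a,b)}=\min\Big\{\int_{D^\e(a,b)}|\nabla f|^2dz:\ f=0\text{ on }\Gamma_a,\ f=1\text{ on }\Gamma_b\Big\}.
\end{equation}

\begin{thm}\label{T2}
Assume (\ref{narrow}) and let $(u,v)$ be any admissible pair. The following are equivalent.
\begin{itemize}
\item[(a)] $X^\e\Rightarrow X$.
\item[(b)] For each $x$ there are initial points $(x,y_\e)\in D^\e$ from which $X^\e$ converges weakly to $X$ started at $x$.
\item[(c)] There are numbers $c_\e>0$ such that $c_\e^{-1}V^\e(x)\,dx\to dv$ vaguely and $2c_\e\lambda^\e(a,b)\to u(b)-u(a)$ for all $a<b$.
\end{itemize}
\end{thm}

With a single singular point, (\ref{Lip}) takes a simpler form.

\begin{cor}\label{C1}
In the setting of Theorem \ref{T1}, suppose that the slopes of both walls tend to $0$ locally uniformly on $\R\setminus\{0\}$. Then $X^\e\Rightarrow X$ if and only if
\begin{equation}\label{neck}
\lim_{\kappa\downarrow0}\ \limsup_{\e\downarrow0}\ \e\int_{-\kappa}^{\kappa}\frac{dx}{V^\e_1(x)}=0 .
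\end{equation}
This holds if $D^\e(-1,1)$ contains a horizontal strip of width $\zeta\e$. It also holds if, on $[-1,1]$, $V^\e\ge\zeta\e$ and one of the two walls has slope bounded uniformly in $\e$.
\end{cor}

Here are two examples. In both, $\ell=\ell(\e)\to0$.
\begin{enumerate}
\item Let $V^{l,\e}=0$ and $V^{u,\e}(x)=\e[f_1(x)+f_2(x/\ell)+\ell^{-1}f_3(x/\ell)]$, where $f_1>0$ is smooth, $f_2\ge0$ is a smooth step and $f_3\ge0$ is a smooth bump, and suppose that the limit does not explode. This example is treated in \cite{Sp} for $\e/\ell^3\to0$. By Corollary \ref{C1} it is enough that $\e/\ell\to0$, which is just (\ref{narrow}).

\item Let $\vartheta$ be smooth and nondecreasing, with $\vartheta=0$ on $(-\infty,0]$ and $\vartheta=1$ on $[1,\infty)$. Put
\[
V^{l,\e}(x)=\e[\ell+\vartheta(x/\ell)],\qquad V^{u,\e}(x)=\e[\ell+1-\vartheta(x/\ell)].
\]
The width is constant, so (\ref{FJ}) predicts a standard Wiener process, and all hypotheses of \cite{Sp} other than (\ref{growth}) hold. We show in section 2 that the prediction is correct if and only if $\e\log(1/\ell)\to0$. Hence (\ref{growth}), which here requires $\ell\gg\e^{2/3}$, is far from necessary, but it cannot simply be deleted.
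\end{enumerate}

We turn to cross-sections of dimension $n\ge2$, where a different obstruction appears. Let $D^\e\subset\R\times\R^n$ be the closure of a smooth domain whose normal is nowhere parallel to the $x$-axis. Suppose that each $D^\e(a,b)$ is compact and has connected interior. Let $V^\e(x)$ be the $n$-dimensional volume of $\Gamma_x$, and keep the definitions (\ref{sde}) and (\ref{lambda}). Let $K^\e=\R\times\{|y|\le\e/2\}$, and let $\bar f(x)$ be the mean of $f(x,\cdot)$ over $\{|y|\le\e/2\}$. The resistance measured from the core $K^\e$ is
\[
\Lambda^\e(a,b)=\sup\Big\{(\bar f(b)-\bar f(a))^2:\ \int_{D^\e(a,b)}|\nabla f|^2dz\le1\Big\}\ \ge\ \lambda^\e(a,b).
\]
In place of (\ref{narrow}) we make the following assumptions, for an admissible pair $(u,v)$.
\begin{itemize}
\item[(H1)] $D^\e\supset\R\times\{|y|\le\e\}$, and $\e^{-n}V^\e(x)\,dx\to dv$ vaguely.
\item[(H2)] For all $a<b$, both $2\e^n\lambda^\e(a,b)$ and $2\e^n\Lambda^\e(a,b)$ tend to $u(b)-u(a)$.
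\end{itemize}
Let $\sigma^\e$ be the hitting time of $K^\e$, and let $\tau^\e(a,b)=\inf\{t\ge0:X^\e_t\notin(a,b)\}$. We say that $X^\e\Rightarrow X$ \emph{from the core} if the convergence holds for initial points in $K^\e$.

\begin{thm}\label{T3}
Under (H1) and (H2), $X^\e\Rightarrow X$ from the core if and only if
\begin{equation}\label{trap}
\lim_{\e\downarrow0}\ \e^{-n}\int_{D^\e(a,b)}\E_z\big[1\wedge\sigma^\e\wedge\tau^\e(a,b)\big]\,dz=0\quad\text{for all }a<b .
\end{equation}
\end{thm}

\begin{cor}\label{C2}
Let $D^\e=\{|y|\le\e\,r^\e(x,y/|y|)\}$ with $r^\e\ge1$ smooth. Suppose that $r^\e\to r$ locally uniformly on $(\R\setminus S)\times\mathbb S^{n-1}$, where $S$ is closed and has measure zero. Let $V(x)$ be the volume of $\{y:|y|\le r(x,y/|y|)\}$ and let $u(x)=\int_0^x2/V$. Assume (H1), with $(u,v)$ admissible. Then (H2) holds, so (\ref{trap}) is necessary and sufficient for convergence from the core. Moreover, put
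\[
h_2(\e)=|\log\e|^{-1/2},\qquad h_n(\e)=\e^{1-2/n}\quad(n\ge3).
\]
\begin{itemize}
\item[(i)] If $\operatorname{diam}\Gamma_x=o(h_n(\e))$ locally uniformly in $x$, then $X^\e\Rightarrow X$ from the core.
\item[(ii)] Statement (i) is false with $O(h_n(\e))$ in place of $o(h_n(\e))$, even for tubes of revolution with $S=\{0\}$ and $r\equiv1$.
\end{itemize}
\end{cor}

\begin{rem}
A straight core is enough for convergence in Corollary \ref{C1}. Since $h_n(\e)\to0$, part (ii) shows that this is special to the plane. For $n\ge2$ we do not treat tubes without a straight core or initial points outside it, and (H2) is a hypothesis of Theorem \ref{T3} rather than a part of the equivalence.
\end{rem}

In section 2 we state seven lemmas and derive the results from them. That section ends with a non-asymptotic estimate for a single planar tube (Theorem \ref{T4}). In section 3 we show that convergence follows once the exit probability and the mean exit time are controlled. This is a quantitative form of Arbib's characterization of a diffusion by two martingales \cite{Arbib}, proved with time changes as in Stone \cite{Stone}. Section 4 contains the planar estimates. It relies on the extremal length method \cite{Ahlfors} and on conformal invariance, which Burdzy, Chen and Marshall \cite{BCM} used to study traps for the reflected process. The idea of comparing a strip with a Lipschitz substrip comes from the angular derivative problem, in work of Rodin and Warschawski, Burdzy and Sastry; see \cite{Burdzy,Sastry}. A necessary and sufficient condition for the asymptotic validity of the formula $\int dx/V$ at the end of one fixed strip is given in \cite{RW}. Section 5 contains the estimates for $n\ge2$. The comparison of the two dual quantities $\lambda^\e$ and $\Lambda^\e$ is borrowed from homogenization theory; see \cite{AKM}.

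\section{Proof of the Main Theorems}

The letters $c,C$ denote positive constants that do not depend on $\e$, and $\|\cdot\|$ is the supremum norm. A function of $x$ is also regarded as a function on the tube. For a given interval $(a,b)$ we write $\tau=\tau^\e(a,b)$ and
\[
p^\e(z)=\PP_z(X^\e_\tau=b),\qquad w^\e(z)=\E_z\tau,\qquad z\in D^\e(a,b).
\]
These are the continuous $H^1$ solutions of $\Delta p^\e=0$ and $\frac12\Delta w^\e=-1$, with the Neumann condition on $\partial D^\e$ and the obvious values on $\Gamma_a\cup\Gamma_b$. The function $p^\e$ is the minimizer in (\ref{lambda}). The processes $p^\e(Z^\e_{t\wedge\tau})$ and $w^\e(Z^\e_{t\wedge\tau})+t\wedge\tau$ are martingales. Testing (\ref{lambda}) with functions of $x$ alone gives, in every dimension,
\begin{equation}\label{lower}
\lambda^\e(a,b)\ge\int_a^b\frac{dx}{V^\e(x)} .
\end{equation}

Let $g(r,s)=r\wedge s-rs$. For a finite measure $\mu$ on $(0,1)$ put
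\[
U_\mu(r)=\int g(r,s)\,\mu(ds),\qquad 0\le r\le1 .
\]
This function is concave and Lipschitz, and $U_\mu''=-\mu$. The exit probability and the mean exit time of $X$ are
\[
p(x)=\frac{u(x)-u(a)}{u(b)-u(a)},\qquad w(x)=U_\nu(p(x)),
\]
where $\nu$ is the image under $p$ of the measure $(u(b)-u(a))\,dv$ on $(a,b)$. The Green operator of $X$ on $(a,b)$ is
\[
Gq(x)=(u(b)-u(a))\int_{(a,b)}g(p(x),p(x'))\,q(x')\,dv(x').
\]
On reaching $a$ or $b$, the process $X$ leaves $[a,b]$ immediately. So the exit time and the exit place are almost surely continuous functionals of its path, and they converge in law whenever $X^\e$ converges weakly to $X$.

The first two lemmas hold in every dimension.

\begin{lem}\label{L1}
Let $\mu$ be a finite measure on $(0,1)$ with full support, $M$ a continuous martingale with values in $[0,1]$, and $\sigma$ a finite stopping time. Let $Q$ be a continuous process such that $Q_{t\wedge\sigma}+t\wedge\sigma$ is a martingale and $|Q_t-U_\mu(M_t)|\le\eta$ for $t<\sigma$. Then, on an extension of the probability space, $M_t=\xi_{\theta(t)}$ for all $t$. Here $\xi$ is the diffusion with generator $D_\mu D_s$ absorbed at $0$ and $1$, the process $\theta$ is continuous and nondecreasing with $\theta(0)=0$, and
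\[
\E\sup_{t\le\sigma}|\theta(t)-t|^2\le48\,\eta\,(\eta+\|U_\mu\|).
\]
\end{lem}

\begin{lem}\label{L2}
Let the initial points be possibly random, with $X^\e_0\to x$ in probability. Suppose that, for each interval $(a,b)$ in a sequence increasing to $\R$,
\begin{equation}\label{crit}
\sup_{t\le\tau}\big(|p^\e(Z^\e_t)-p(X^\e_t)|+|w^\e(Z^\e_t)-w(X^\e_t)|\big)\to0\quad\text{in probability}.
\end{equation}
Then $X^\e$ converges weakly to $X$ started at $x$.
\end{lem}

The next two lemmas concern a planar tube with $\e$ fixed. Let $h=\max_{[a,b]}V^\e$. Let $p^\e_-(x)$ and $p^\e_+(x)$ be the minimum and the maximum of $p^\e$ on $\Gamma_x$. Let $\nu^\e$ be the image under $p^\e$ of the measure $2\lambda^\e(a,b)\,dz$ on $D^\e(a,b)$.

\begin{lem}\label{L3}
For $a\le x<x'\le b$,
\begin{equation}\label{dist}
\lambda^\e(x,x')\le\lambda^\e(a,b)\,\big(p^\e_-(x')-p^\e_+(x)\big)^++2 .
\end{equation}
In particular,
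\begin{equation}\label{mono}
p^\e_+(x)<p^\e_-(x')\quad\text{if }x'-x>2h .
\end{equation}
Moreover,
\begin{equation}\label{time}
\|w^\e-U_{\nu^\e}\circ p^\e\|\le4h^2 .
\end{equation}
\end{lem}

\begin{lem}\label{L4}
For $0<\delta\le1$,
\begin{equation}\label{upper}
\lambda^\e(a,b)\le(1+\delta^2)\int_a^b\frac{dx}{V^\e_\delta}.
\end{equation}
If also $0<\eta<1/6$ and $a+h/\delta<a'<b'<b-h/\delta$, then, with an absolute constant $C$,
\begin{equation}\label{reverse}
(1-6\eta)\int_{a'}^{b'}\frac{dx}{V^\e_\delta}\le\lambda^\e(a,b)+\frac{C}{(\eta\delta)^4}\Big(\lambda^\e(a,b)-\int_a^b\frac{dx}{V^\e}\Big).
\end{equation}
\end{lem}

The last three lemmas concern $n\ge2$. In Lemmata \ref{L5} and \ref{L6}, $a$ and $b$ are continuity points of $v$. On $D^\e(a,b)$ set
\[
dm=\e^{-n}dz,\quad \cE(f,\omega)=\frac12\int\nabla f\cdot\nabla\omega\,dm,\quad
\cE_1(f,\omega)=\cE(f,\omega)+\int f\omega\,dm .
\]
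We abbreviate $\cE(f,f)$ to $\cE(f)$, and likewise for $\cE_1$. By (H1), the total mass of $m$ stays bounded. Let $\cH$ be the space of $H^1$ functions vanishing on $\Gamma_a\cup\Gamma_b$. The Cauchy--Schwarz inequality along the core and the Poincar\'e inequality in the ball $\{|y|\le\e\}$ give
\begin{equation}\label{core}
|\bar f(x)-\bar f(x')|^2\le C|x-x'|\,\cE(f),\qquad
\int_{\{|y|\le\e\}}|f-\bar f|^2dm\le C\e^2\cE(f),
\end{equation}
where $C$ depends only on $n$. The first inequality holds for the means over $\{|y|\le\e\}$ as well.

The function $k^\e(z)=1-\E_ze^{-\sigma^\e\wedge\tau}$ lies in $\cH$, vanishes on $K^\e$, and satisfies
\begin{equation}\label{k}
\cE_1(k^\e,\omega)=\int\omega\,dm\quad\text{for all }\omega\in\cH\text{ vanishing on }K^\e .
\end{equation}
In particular $\cE_1(k^\e)=\int k^\e dm$. Condition (\ref{trap}) for the interval $(a,b)$ is equivalent to $\int k^\e dm\to0$. The integral in (\ref{trap}) increases with the interval, so it suffices to consider continuity points of $v$.

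\begin{lem}\label{L5}
Assume (H1) and (H2). Let $f=c_1+c_2p+Gq$ with $c_1,c_2\in\R$ and $q\in\mathcal C[a,b]$. There are continuous $H^1$ functions $F^\e$ on $D^\e(a,b)$, equal to $f$ on $\Gamma_a\cup\Gamma_b$, such that $\|F^\e-f\|\to0$ and
\[
\Big|\cE(F^\e,\omega)-\int_a^bq\,\bar\omega\,dv\Big|\le o(1)\sqrt{\cE(\omega)}\quad\text{for all }\omega\in\cH,
\]
where $o(1)$ does not depend on $\omega$.
\end{lem}

\begin{lem}\label{L6}
Assume (H1) and (\ref{trap}). If $\omega^\e\in\cH$, $|\omega^\e|\le1$ and $\cE(\omega^\e)\le C$, then
$\int\omega^\e dm-\int_a^b\bar\omega^\e dv\to0$.
\end{lem}

\begin{lem}\label{L7}
The tubes of Corollary \ref{C2} satisfy (H2).
\end{lem}

\begin{proof}[Proof of Theorem \ref{T2}]
Clearly (a) implies (b).

\emph{(c) implies (a).} Let $a<b$ be continuity points of $v$. By (\ref{dist}),
\[
\frac{\lambda^\e(a,x)-2}{\lambda^\e(a,b)}\le p^\e(x,y)\le1-\frac{\lambda^\e(x,b)-2}{\lambda^\e(a,b)},
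\]
where $\lambda^\e(x,x)=0$. By (\ref{narrow}) and (\ref{lower}), $\lambda^\e(a,b)\to\infty$. The two bounds are therefore monotone functions of $x$ that converge pointwise to the continuous function $p$. Hence $\|p^\e-p\|\to0$. Since $g$ is Lipschitz, (c) now shows that
\[
U_{\nu^\e}(r)=2c_\e\lambda^\e(a,b)\cdot\frac1{c_\e}\int_{D^\e(a,b)}g(r,p^\e(z))\,dz\to U_\nu(r)
\]
uniformly in $r$. By (\ref{time}), $\|w^\e-w\|\to0$. Lemma \ref{L2} gives (a).

\emph{(b) implies (c).} Let $a<b$ be arbitrary. For $x\in(a,b)$ let $z_\e=(x,y_\e)$ be as in (b). Convergence of the exit place gives $p^\e(z_\e)\to p(x)$. Apply this at the points of a fine finite grid. By (\ref{mono}), for small $\e$ the value of $p^\e$ at any point lies between its values at the chosen points over the second grid point to the left and the second grid point to the right. Near the ends we use $0\le p^\e\le1$ instead. It follows that
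\begin{equation}\label{punif}
\|p^\e-p\|\to0 .
\end{equation}

Next we show that $\|w^\e\|$ stays bounded. Fix $x\in(a,b)$. By concavity, $U_{\nu^\e}(r)\ge\min(r,1-r)\|U_{\nu^\e}\|$. So (\ref{time}) gives $\E_{z_\e}\tau\ge c\|w^\e\|-o(1)$. The Markov property gives $\E_{z_\e}\tau^2\le2\|w^\e\|^2$. If $\|w^\e\|\to\infty$ along a sequence, the Paley--Zygmund inequality shows that $\PP_{z_\e}(\tau\ge c\|w^\e\|/4)$ stays bounded away from zero. This contradicts the convergence in law of $\tau$.

Thus the exit times are bounded in $L^2$, and $w^\e(z_\e)\to w(x)$ for each $x$. The functions $U_{\nu^\e}$ are concave and uniformly bounded, so they are equicontinuous on compact subsets of $(0,1)$. By (\ref{time}) and (\ref{punif}), they converge to $U_\nu$ on $(0,1)$. Taking second derivatives in the sense of distributions, we get $\nu^\e\to\nu$ vaguely on $(0,1)$.

Let $f\in\mathcal C_c(a,b)$. The difference $f-f\circ p^{-1}\circ p^\e$ tends to zero uniformly, and for small $\e$ it vanishes unless $p^\e$ lies in a fixed compact subset of $(0,1)$. Therefore
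\begin{equation}\label{product}
2\lambda^\e(a,b)\int fV^\e dx\to(u(b)-u(a))\int f\,dv .
\end{equation}
Fix a nonzero $f_0\ge0$ in $\mathcal C_c(\R)$ and set $c_\e=\int f_0V^\e dx\big/\int f_0\,dv$. Given $f\in\mathcal C_c(\R)$, apply (\ref{product}) to $f$ and to $f_0$ on an interval containing both supports. This gives $c_\e^{-1}\int fV^\e dx\to\int f\,dv$. Inserting this in (\ref{product}) for an arbitrary interval gives $2c_\e\lambda^\e(a,b)\to u(b)-u(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Under (\ref{FJ}), any numbers $c_\e$ as in Theorem \ref{T2} satisfy $c_\e/\e\to1$. So $X^\e\Rightarrow X$ is equivalent to
\begin{equation}\label{res}
2\e\lambda^\e(a,b)\to u(b)-u(a)\quad\text{for all }a<b .
\end{equation}
If (\ref{Lip}) holds, then (\ref{res}) follows from (\ref{lower}) and (\ref{upper}) by letting $\e\downarrow0$ and then $\delta\downarrow0$. Conversely, (\ref{res}), (\ref{FJ}) and (\ref{reverse}) give
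\[
(1-6\eta)\limsup_{\e\downarrow0}\int_{a'}^{b'}\frac{2\e\,dx}{V^\e_\delta}\le u(b)-u(a)\quad\text{for }a<a'<b'<b .
\]
Let $\eta\downarrow0$, $a\uparrow a'$ and $b\downarrow b'$. Since $V^\e_\delta\le V^\e$, we obtain (\ref{Lip}) on $(a',b')$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The minima defining $V^\e_\delta(x)$ are attained within distance $V^\e(x)/\delta$ of $x$. So, on any compact subset of $\R\setminus\{0\}$, we have $V^\e_\delta=V^\e$ for small $\e$. Also $V^\e_\delta\ge\delta V^\e_1$ for $\delta\le1$. Hence (\ref{neck}) implies (\ref{Lip}). Conversely, (\ref{Lip}) with $\delta=1$ implies (\ref{neck}), because $u$ is continuous.

For $|x|\le1/2$ and small $\e$ there are $x_1,x_2\in[-1,1]$ with
\begin{equation}\label{V1}
V^\e_1(x)=V^{u,\e}(x_1)+V^{l,\e}(x_2)+|x-x_1|+|x-x_2| .
\end{equation}
If $D^\e(-1,1)$ contains a horizontal strip of width $\zeta\e$, this is at least $\zeta\e$. If, say, the lower wall has slope at most $L$, where $L\ge1$, it is at least $V^\e(x_1)/L\ge\zeta\e/L$. In both cases (\ref{neck}) follows.
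\end{proof}

We can now verify the second example of section 1. The choice $x_1=\ell$, $x_2=0$ shows that $V^\e_1(x)\le2|x|+3\ell$. If $V^\e_1(x)<\e/2$, the points in (\ref{V1}) satisfy $\vartheta(x_1/\ell)-\vartheta(x_2/\ell)>1/2$. Then $x_1>0$, $x_2<\ell$ and $x_1-x_2\ge c\ell$, so that $V^\e_1(x)\ge\max(c\ell,|x|-\ell)$. Thus $V^\e_1(x)\ge c\min(\e,|x|+\ell)$ in all cases, and
\[
\e\log\Big(1+\frac{2\kappa}{3\ell}\Big)\le\e\int_{-\kappa}^\kappa\frac{dx}{V^\e_1}\le C\kappa+C\e\log\Big(1+\frac\kappa\ell\Big).
\]
So (\ref{neck}) holds exactly when $\e\log(1/\ell)\to0$.

\begin{proof}[Proof of Theorem \ref{T3}]
Let $a<b$ be continuity points of $v$.

\emph{Sufficiency.} Let $z_\e=(x_\e,y_\e)\in K^\e$ with $x_\e\to x\in(a,b)$. We first start $Z^\e$ from the uniform distribution on the ball $B_\e$ with center $z_\e$ and radius $\e/2$.

Let $(f^\e,f,q)$ be either $(p^\e,p,0)$ or $(w^\e,w,1)$, so that $\cE(f^\e,\omega)=q\int\omega\,dm$ for $\omega\in\cH$. Take $F^\e$ from Lemma \ref{L5}, and let $\omega^\e\in\cH$ be the function $f^\e-F^\e$ truncated at $\pm1$. Then
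\[
\cE(\omega^\e)=\cE(f^\e-F^\e,\omega^\e)\le q\Big(\int\omega^\e dm-\int_a^b\bar\omega^\e dv\Big)+o(1)\sqrt{\cE(\omega^\e)} .
\]
This shows first that $\cE(\omega^\e)$ is bounded and then, by Lemma \ref{L6}, that $\cE(\omega^\e)\to0$.

Fix $0<\eta<1$. Let $\varrho^\e(z)$ be the probability that $Z^\e$, started at $z$, enters the relatively open set $\{|\omega^\e|>\eta\}$ before time $\tau$. This is the equilibrium potential of that set: it belongs to $\cH$ and minimizes $\cE$ among the functions in $\cH$ that are at least $1$ on the set \cite[Sections 2.1 and 4.3]{FOT}. Hence $\cE(\varrho^\e)\le\eta^{-2}\cE(\omega^\e)\to0$. By (\ref{core}), the means of $\varrho^\e(x',\cdot)$ over $\{|y|\le\e\}$ tend to zero uniformly in $x'$. The ball $B_\e$ fills a fixed fraction of the cylinder $\{|x'-x_\e|\le\e/2,\ |y|\le\e\}$, and $\varrho^\e\ge0$. So the mean of $\varrho^\e$ over $B_\e$ tends to zero. Since $\|F^\e-f\|\to0$, this proves (\ref{crit}). Lemma \ref{L2} gives convergence for the uniform initial distribution.

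Now start at $z_\e$. Choose an independent radius $R$ with density proportional to $r^n$ on $[0,\e/2]$. When $|Z^\e_t-z_\e|$ first equals $R$, the process is uniformly distributed on $B_\e$. This time has mean at most $\e^2$, and until then $X^\e$ moves by at most $\e/2$. The strong Markov property gives convergence from $z_\e$.

\emph{Necessity.} Let $\phi^\e(z)=\E_ze^{-\tau}$, and let $\phi$ be the corresponding function for $X$. Then $\phi=1-G\phi$ and $\min\phi>0$. Also $1-\phi^\e\in\cH$ and
\begin{equation}\label{phi}
\cE_1(\phi^\e,\omega)=0\quad\text{for all }\omega\in\cH .
\end{equation}
Convergence from the core implies $\bar\phi^\e\to\phi$ pointwise. Let $\Psi^\e$ be the functions that Lemma \ref{L5} associates with $\phi$, and let $\omega^\e=\phi^\e-\Psi^\e\in\cH$. Taking $\omega=1-\phi^\e$ in (\ref{phi}) and $\omega=1-\Psi^\e$ in Lemma \ref{L5}, we see that $\cE(\phi^\e)$ and $\cE(\Psi^\e)$ are bounded. Since $\bar\omega^\e\to0$ boundedly, Lemma \ref{L5} gives $\cE(\Psi^\e,\omega^\e)\to0$. By (\ref{phi}),
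\begin{equation}\label{om}
\cE_1(\omega^\e)=-\cE_1(\Psi^\e,\omega^\e)=-\int\phi\,\omega^\e dm+o(1).
\end{equation}

To estimate the last integral, let $f=Gq$ with $q\in\mathcal C[a,b]$, and take the corresponding $F^\e\in\cH$. By (\ref{phi}) and Lemma \ref{L5},
\[
\int F^\e\phi^\e dm=\cE(F^\e,1-\phi^\e)\to\int_a^bq\,(1-\phi)\,dv=\int_a^bq\,G\phi\,dv=\int_a^bf\phi\,dv .
\]
By (H1), $\int F^\e\Psi^\e dm$ has the same limit. Hence $\int f\omega^\e dm\to0$.

The functions $Gq$ are dense among the continuous functions vanishing at $a$ and $b$. Indeed, if a finite signed measure on $(a,b)$ annihilates them, its Green potential vanishes $dv$-almost everywhere, hence everywhere, and so the measure is zero. The $\omega^\e$ are uniformly bounded and $dv$ has no atoms at $a$ and $b$. Therefore $\int f\omega^\e dm\to0$ for every $f\in\mathcal C[a,b]$, and (\ref{om}) gives $\cE_1(\omega^\e)\to0$.

Finally, take $\omega=k^\e$ in (\ref{phi}):
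\[
0=\cE_1(\omega^\e,k^\e)+\cE(\Psi^\e,k^\e)+\int\Psi^\e k^\e dm .
\]
The first term tends to zero because $\cE_1(k^\e)$ is bounded. The second tends to zero by Lemma \ref{L5}, because $\bar k^\e=0$. Since $\Psi^\e\ge\frac12\min\phi$ for small $\e$, we conclude that $\int k^\e dm\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
By Lemma \ref{L7}, Theorem \ref{T3} applies.

(i) Let $h$ be the maximum of $|y|$ on $D^\e(a,b)$, and put
\[
\Theta(y)=\frac2n\int_{\e/2}^{|y|}(h^ns^{1-n}-s)\,ds,\qquad \e/2\le|y|\le h .
\]
Then $\frac12\Delta\Theta=-1$, and $\Theta$ is nonnegative and nondecreasing in $|y|$. The form of $D^\e$ implies $\gamma^\e\cdot(0,y)\le0$, so $\gamma^\e\cdot\nabla\Theta\le0$ on $\partial D^\e$. It\^o's formula gives
\[
\sup_z\E_z[\sigma^\e\wedge\tau]\le\|\Theta\|\le h^n\int_{\e/2}^hs^{1-n}ds .
\]
The right side tends to zero when $h=o(h_n(\e))$. So (\ref{trap}) holds.

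(ii) Let $h=h_n(\e)$ and $\ell=(\e/h)^n$. Note that $h/\e\to\infty$. Take a smooth function $0\le\beta\le1$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Let $\Gamma_x$ be the ball of radius $\e+h\beta(x/\ell)$ centered on the axis. The hypotheses hold with $S=\{0\}$, $r\equiv1$ and
\[
dv=|B_1|\Big(dx+\Big(\int\beta^n\Big)\delta_0\Big),
\]
where $|B_1|$ is the volume of the unit ball of $\R^n$.

Take $(a,b)=(-1,1)$, $I(t)=\int_\e^{t\vee\e}s^{1-n}ds$ and $\omega(x,y)=I(|y|)/I(2h)$. On the tube, $0\le\omega\le1$, and $\omega$ vanishes on $K^\e$ and for $|x|\ge2\ell$. Since $I(h/2)/I(2h)\to1$, we have $\int\omega\,dm\ge c\,\e^{-n}\ell h^n=c$. Moreover,
\[
\cE(\omega)\le\frac{C\e^{-n}\ell}{I(2h)}=\frac{C}{h^nI(2h)}\le C
\]
by the choice of $h$. Now (\ref{k}) gives $c\le\cE_1(k^\e,\omega)\le C(\int k^\e dm)^{1/2}$. So (\ref{trap}) fails.
\end{proof}

The planar lemmas also describe a single tube, with no limit taken. The $x$-component is always close to a monotone function of a one-dimensional diffusion, and the error does not depend on the slopes of the walls.

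\begin{thm}\label{T4}
Fix a planar tube $D^\e$ and $a<b$, and let $h=\max_{[a,b]}V^\e$. There is a nondecreasing function $\pi:[0,1]\to[a,b]$ with the following property. For every initial point in $D^\e(a,b)$, the process $Z^\e$ can be coupled with the diffusion $\xi$ generated by $D_{\nu^\e}D_s$ and with a time change $\theta$ so that
\[
\sup_{t\le\tau}|X^\e_t-\pi(\xi_{\theta(t)})|\le2h,\qquad
\E\sup_{t\le\tau}|\theta(t)-t|^2\le Ch^2\big(h^2+\sup_z\E_z\tau\big),
\]
where $C$ is an absolute constant.
\end{thm}

\begin{proof}
Put $\pi(s)=\max\{x:p^\e_-(x)\le s\}$. By (\ref{mono}), $x\le\pi(p^\e(x,y))\le x+2h$. By (\ref{time}), Lemma \ref{L1} applies with $M_t=p^\e(Z^\e_{t\wedge\tau})$, $Q_t=w^\e(Z^\e_{t\wedge\tau})$, $\mu=\nu^\e$, $\sigma=\tau$ and $\eta=4h^2$.
\end{proof}

\section{Proof of Lemmata \ref{L1} and \ref{L2}}

\begin{proof}[Proof of Lemma \ref{L1}]
Write $U=U_\mu$. By the Dambis--Dubins--Schwarz theorem \cite[Chapter V]{RY}, $M_t=B_{\langle M\rangle_t}$ for a Wiener process $B$ with $B_0=M_0$. Let $l^s_r$ be the occupation density of $B$ at level $s$ up to time $r$, and let $A_r=\frac12\int l^s_r\,\mu(ds)$. Until $B$ leaves $(0,1)$, the functional $A$ is continuous and strictly increasing. The process $\xi=B\circ A^{-1}$, absorbed at $0$ and $1$, is the diffusion with generator $D_\mu D_s$ \cite[Chapter 5]{IM}. With $\theta(t)=A_{\langle M\rangle_t}$ we have $M_t=\xi_{\theta(t)}$.

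The local times of $M$ are $l^s_{\langle M\rangle_t}$. So the It\^o--Tanaka formula gives
\[
U(M_t)+\theta(t)=U(M_0)+\int_0^tU'_-(M_s)\,dM_s .
\]
The right side is a martingale, and therefore $\E\theta(\sigma)\le\|U\|$. Put
\[
\chi_t=\mathbf 1_{\{\sigma>0\}}\big(Q_{t\wedge\sigma}-U(M_{t\wedge\sigma})\big),\qquad J_t=t\wedge\sigma-\theta(t\wedge\sigma).
\]
Then $|\chi_t|\le\eta$ and $\chi_t=\chi_0+N_t-J_t$, where $N$ is a continuous martingale with $N_0=0$. Taking expectations gives $\E\sigma\le\|U\|+2\eta$. By It\^o's formula,
\[
\chi_t^2=\chi_0^2+2\int_0^t\chi\,dN-2\int_0^t\chi\,dJ+\langle N\rangle_t .
\]
After localization this yields
\[
\E\langle N\rangle_\infty\le\eta^2+2\eta\,\E[\sigma+\theta(\sigma)]\le5\eta^2+4\eta\|U\| .
\]
Since $|J_t|\le2\eta+|N_t|$, Doob's inequality gives
\[
\E\sup_tJ_t^2\le8\eta^2+8\,\E\langle N\rangle_\infty\le48\eta^2+32\eta\|U\| .\qedhere
\]
\end{proof}

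\begin{proof}[Proof of Lemma \ref{L2}]
Fix one of the intervals, containing $x$. Let $M_t=p^\e(Z^\e_{t\wedge\tau})$ and $Q_t=w^\e(Z^\e_{t\wedge\tau})$. Since $w=U_\nu\circ p$, (\ref{crit}) shows that $\sup_t|Q_t-U_\nu(M_t)|\to0$ in probability. Choose $\eta_\e\to0$ so slowly that
\[
\sigma=\tau\wedge\inf\{t:|Q_t-U_\nu(M_t)|\ge\eta_\e\}
\]
equals $\tau$ with probability tending to one. Lemma \ref{L1} with $\mu=\nu$ gives $M_t=\xi^\e_{\theta(t)}$, where $d_\e=\sup_{t\le\tau}|\theta(t)-t|\to0$ in probability.

The process $\xi^\e$ has been absorbed by time $\theta(\tau)$. So $M_t=\xi^\e_{\theta(\tau)+t-\tau}$ for $t\ge\tau$. Thus for every $t$ we have $M_t=\xi^\e_{t'}$ with $|t'-t|\le d_\e$. The diffusions $\xi^\e$ all have the same generator, and $\xi^\e_0\to p(x)$ in probability. Hence they converge weakly to $p(X)$, stopped at $0$ and $1$. By tightness, $M$ has the same limit, and by (\ref{crit}) so does $p(X^\e_{\cdot\wedge\tau})$. Since $p$ is a homeomorphism, $X^\e_{\cdot\wedge\tau}$ converges weakly to $X$ stopped at $a$ and $b$.

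In particular, $\limsup_\e\PP(\tau\le T)$ is at most the probability that $X$ leaves $(a,b)$ by time $T$. This tends to zero as $(a,b)\uparrow\R$, because $X$ does not explode. So the stopping can be removed.
\end{proof}

\section{Proof of Lemmata \ref{L3} and \ref{L4}}

In this section $\e$ is fixed. We omit it from $D^\e$, $Z^\e$, $\lambda^\e$ and the widths, and we write $\lambda=\lambda(a,b)$.

We use the following classical facts (for extremal length see \cite[Chapter 4]{Ahlfors}). There is a homeomorphism $\Phi=\varphi+i\psi$ of $D(a,b)$ onto the rectangle $[0,\lambda]\times[0,1]$ that is conformal in the interior. It sends $\Gamma_a$ and $\Gamma_b$ to the left and right sides, and the lower and upper walls to the bottom and top. By the Kellogg--Warschawski theorem it is $\mathcal C^2$, with $\Phi'\ne0$, up to the walls away from the four corners. We have $\varphi=\lambda p^\e$ and $\int|\nabla\psi|^2dz=\lambda$. The function $\psi$ minimizes the Dirichlet integral among functions equal to $0$ on the lower wall and $1$ on the upper wall. Finally, $\lambda(x,x')$ is the modulus of the family of arcs joining the two walls in $D(x,x')$. That is, it is the infimum of $\int\rho^2$ over Borel functions $\rho\ge0$ that give each such arc length at least one. The modulus is conformally invariant.

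\begin{proof}[Proof of Lemma \ref{L3}]
Inequality (\ref{dist}) is a form of the Ahlfors distortion theorem, and we include the short argument. Put $s_1=\lambda p^\e_+(x)$ and $s_2=\lambda p^\e_-(x')$. Let $\alpha$ be an arc joining the walls in $D(x,x')$. Join the left side of the rectangle by a horizontal segment to a point of $\Phi(\Gamma_{x'})$ with abscissa $s_2$. The preimage of this segment contains a path from $\Gamma_x$ to $\Gamma_{x'}$ in $D(x,x')$, so it meets $\alpha$. Hence $\Phi(\alpha)$ has a point with abscissa at most $s_2$. In the same way it has a point with abscissa at least $s_1$. Therefore it has a point with abscissa in $J=[s_1\wedge s_2,s_2]$.

Let $\rho$ be the indicator of the part of the rectangle whose abscissa is within distance $1$ of $J$. The arc $\Phi(\alpha)$ either stays in this set, where it joins the bottom to the top, or leaves it. In both cases its $\rho$-length is at least $1$. Since $\int\rho^2\le(s_2-s_1)^++2$, we get (\ref{dist}). By (\ref{lower}), $\lambda(x,x')\ge(x'-x)/h$, and (\ref{mono}) follows.

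For (\ref{time}), let $\sigma_l$ and $\sigma_u$ be the hitting times of the lower and the upper wall. On $[-h,h]$ the function $F(y)=4h^2-(h-y)^2$ is nonnegative and nondecreasing, and $\frac12F''=-1$. The inward normal on the upper wall has negative $y$-component. So $F(Y_t)+t$ is a supermartingale up to time $\sigma_l\wedge\tau$. This and the symmetric argument give
\begin{equation}\label{wall}
\E_z[\sigma_l\wedge\tau]\le4h^2,\qquad\E_z[\sigma_u\wedge\tau]\le4h^2 .
\end{equation}

A conformal map preserves normal directions. So, by It\^o's formula, $\Phi(Z)$ up to time $\tau$ is a time change of $(B,\beta)$, where $B$ is a Wiener process and $\beta$ is an independent Wiener process reflected in $[0,1]$. Let $j=|(\Phi^{-1})'|^2$, and let $T$ be the exit time of $B$ from $(0,\lambda)$. The original clock is $\int_0^tj(B,\beta)\,dt'$. Hence
\[
\tilde w(s,r):=w^\e(\Phi^{-1}(s,r))=\E_{s,r}\int_0^Tj(B_t,\beta_t)\,dt .
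\]

Run two copies $(B,\beta)$ and $(B,\beta')$ from $(s,r)$ and $(s,r')$, with the same $B$. Let $\beta$ and $\beta'$ move independently until they meet, and together afterwards. If $r\ge r'$, they meet no later than the time $T_0$ at which $\beta$ hits $0$. So
\[
\tilde w(s,r)-\tilde w(s,r')\le\E_{s,r}\int_0^{T\wedge T_0}j(B_t,\beta_t)\,dt=\E_{\Phi^{-1}(s,r)}[\sigma_l\wedge\tau]\le4h^2 .
\]
If $r\le r'$, the same bound follows from the second half of (\ref{wall}). Thus $\tilde w(s,r)$ differs by at most $4h^2$ from its mean over $r$.

The uniform distribution is stationary for $\beta$, and the Green function of $B$ on $(0,\lambda)$ is $2\lambda g(s/\lambda,s'/\lambda)$. Since $j$ is the Jacobian of $\Phi^{-1}$, that mean equals
\[
\int_0^\lambda\!\!\int_0^12\lambda\,g\Big(\frac s\lambda,\frac{s'}\lambda\Big)j(s',r')\,dr'ds'
=2\lambda\int_{D(a,b)}g\Big(\frac s\lambda,p^\e(z)\Big)dz=U_{\nu^\e}\Big(\frac s\lambda\Big).
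\]
This proves (\ref{time}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{L4}]
The bound (\ref{upper}) is essentially Warschawski's inequality \cite{War} for the inner tube. Let $\psi_0$ be the function $(y+V^l_\delta(x))/V_\delta(x)$ truncated at $0$ and $1$. It equals $0$ on the lower wall and $1$ on the upper wall. Almost everywhere on $\{0<\psi_0<1\}$,
\[
\partial_y\psi_0=\frac1{V_\delta},\qquad
|\partial_x\psi_0|=\frac{|(1-\psi_0)(V^l_\delta)'-\psi_0(V^u_\delta)'|}{V_\delta}\le\frac\delta{V_\delta}.
\]
Since $\lambda\le\int|\nabla\psi_0|^2dz$, (\ref{upper}) follows.

For (\ref{reverse}), extend $\psi$ by $0$ below the tube and by $1$ above it. The extension is locally Lipschitz on $(a,b)\times\R$. Let $f=|\psi_x|$ on this set and $f=0$ elsewhere. By the Cauchy--Schwarz inequality $\int\psi_y^2dy\ge1/V(x)$, so
\begin{equation}\label{excess}
\int_{\R^2}f^2dz\le\lambda-\int_a^b\frac{dx}V .
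\end{equation}
Fix $x\in[a',b']$ and put
\[
r=V_\delta(x)\le h,\qquad P=[x-r/\delta,\,x+r/\delta]\times[-2r,2r].
\]
We distinguish two cases.

Suppose first that $\int_Pf\,dz\le\eta^2r$. Choose $x_1$ with $V^u(x_1)+\delta|x-x_1|=V^u_\delta(x)$. Then $|x-x_1|\le r/\delta$, so $x_1\in(a,b)$. For $y$ in the interval $J=[V^u_\delta(x),V^u_\delta(x)+\eta r]\subset[0,2r]$ we have $\psi(x_1,y)=1$. Integrating along horizontal segments,
\[
\int_J(1-\psi(x,y))\,dy\le\int_Pf\,dz\le\eta|J| .
\]
So $\psi(x,y_1)\ge1-\eta$ for some $y_1\in J$. In the same way, $\psi(x,y_2)\le\eta$ for some $y_2\in[-V^l_\delta(x)-\eta r,-V^l_\delta(x)]$. Since $y_1-y_2\le(1+2\eta)r$,
\[
\int\psi_y^2(x,y)\,dy\ge\frac{(1-2\eta)^2}{(1+2\eta)r}\ge\frac{1-6\eta}r .
\]

Suppose next that $\int_Pf\,dz>\eta^2r$. For $|y|\le r/2$, the disc with center $(x,y)$ and radius $3r/\delta$ contains $P$. So the planar Hardy--Littlewood maximal function satisfies $\mathcal Mf(x,y)\ge(\eta\delta)^2/(9\pi r)$ for these $y$, and
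\[
\int(\mathcal Mf)^2(x,y)\,dy\ge\frac{(\eta\delta)^4}{81\pi^2\,r} .
\]

In either case,
\[
\frac{1-6\eta}{V_\delta(x)}\le\int\psi_y^2(x,y)\,dy+\frac{81\pi^2}{(\eta\delta)^4}\int(\mathcal Mf)^2(x,y)\,dy .
\]
Integrate over $[a',b']$. The boundedness of $\mathcal M$ on $L^2(\R^2)$ and (\ref{excess}) give (\ref{reverse}).
\end{proof}

\section{Proof of Lemmata \ref{L5}, \ref{L6} and \ref{L7}}

\begin{proof}[Proof of Lemma \ref{L5}]
Fix a partition $a=x_0<\dots<x_N=b$ of mesh $\kappa$, and write $\Delta_if=f(x_i)-f(x_{i-1})$. Let $\cE_i$ be the part of $\cE$ coming from $D^\e(x_{i-1},x_i)$. Let $P_i$ be the minimizer in (\ref{lambda}) for this piece, and put
\[
R_i=2\e^n\lambda^\e(x_{i-1},x_i),\qquad R_i^*=2\e^n\Lambda^\e(x_{i-1},x_i).
\]
Then $0\le P_i\le1$ and $\cE_i(P_i)=1/R_i$. By the Riesz theorem in $H^1$ modulo constants, there is a function $Q_i$ with $\cE_i(Q_i,\omega)=\Delta_i\bar\omega$ for all $\omega$, and $\cE_i(Q_i)=R_i^*$. In particular $\cE_i(Q_i,P_i)=1$. Therefore
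\[
\cE_i(Q_i-R_iP_i)=R_i^*-R_i,\qquad
|R_i\cE_i(P_i,\omega)-\Delta_i\bar\omega|\le\sqrt{(R_i^*-R_i)\,\cE(\omega)} .
\]

Define $F^\e=f(x_{i-1})+(\Delta_if)P_i$ on the $i$-th piece. Then $\|F^\e-f\|$ is at most the largest oscillation of $f$ on an interval of the partition. By (H2), both $R_i$ and $R_i^*$ tend to $\Delta_iu>0$. Together with (\ref{core}), this gives
\[
\Big|\cE(F^\e,\omega)-\sum_i\frac{\Delta_if\,\Delta_i\bar\omega}{\Delta_iu}\Big|\le o(1)\sqrt{\cE(\omega)},
\]
where $o(1)$ depends on the partition but not on $\omega$.

For $\omega\in\cH$, let $\Pi\bar\omega$ be the function that agrees with $\bar\omega$ at the $x_i$ and is affine in $u$ between them. It vanishes at $a$ and $b$. Since $d(D_uf)=-q\,dv$, integration by parts gives
\[
\sum_i\frac{\Delta_if\,\Delta_i\bar\omega}{\Delta_iu}=\int_a^bD_uf\,D_u(\Pi\bar\omega)\,du=\int_a^bq\,\Pi\bar\omega\,dv .
\]
By (\ref{core}), $\|\Pi\bar\omega-\bar\omega\|\le C\sqrt{\kappa\,\cE(\omega)}$. The lemma follows if we let the mesh tend to zero sufficiently slowly as $\e\downarrow0$.
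\end{proof}

\begin{proof}[Proof of Lemma \ref{L6}]
By (\ref{core}), the functions $\bar\omega^\e$ are equicontinuous. They are also bounded, so (H1) gives $\int\bar\omega^\e dm-\int_a^b\bar\omega^\e dv\to0$. It remains to show that $\int|\omega^\e-\bar\omega^\e|\,dm\to0$.

Fix $\eta>0$. Interpolate $\bar\omega^\e$ linearly on a fixed fine partition. This gives functions $f^\e(x)$ that vanish at $a$ and $b$ and satisfy $\|f^\e-\bar\omega^\e\|\le\eta$ and $\|f^\e_x\|\le C_\eta$. Put
\[
j^\e=\big(|\omega^\e-f^\e|-\eta\big)^+\in\cH .
\]
Then $\cE_1(j^\e)\le C_\eta$ and
\[
j^\e\le|\omega^\e-\bar\omega^\e|\le j^\e+2\eta .
\]
By (\ref{core}), $\int_{\{|y|\le\e\}}(j^\e)^2dm\le C\e^2$.

Let $\chi(y)\in[0,1]$ vanish for $|y|\le\e/2$, equal $1$ for $|y|\ge\e$, and satisfy $|\nabla\chi|\le2/\e$. The last estimate shows that $\cE_1(\chi j^\e)\le C_\eta$ and $\int(1-\chi)j^\e dm\le C\e$. The function $\chi j^\e$ vanishes on $K^\e$. So (\ref{k}) and (\ref{trap}) give
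\[
\int\chi j^\e dm=\cE_1(k^\e,\chi j^\e)\le C_\eta\Big(\int k^\e dm\Big)^{1/2}\to0 .
\]
Hence $\limsup_\e\int|\omega^\e-\bar\omega^\e|\,dm\le2\eta\,(v(b)-v(a))$, and $\eta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L7}]
The functions $\e^n/V^\e$ are bounded and converge to $1/V$ outside $S$. By (\ref{lower}),
\[
\liminf_{\e\downarrow0}\ 2\e^n\lambda^\e(a,b)\ge u(b)-u(a).
\]
Since $\lambda^\e\le\Lambda^\e$, it remains to prove the matching upper bound for $\Lambda^\e$. By the Cauchy--Schwarz inequality and (\ref{core}),
\begin{equation}\label{sub}
\Lambda^\e(x,x'')\le\Lambda^\e(x,x')+\Lambda^\e(x',x''),\qquad \e^n\Lambda^\e(x,x')\le C(x'-x)
\end{equation}
for $x<x'<x''$.

Suppose that, for small $\e$, $D^\e(x,x')$ contains the cylinder $[x,x']\times\e O$, where $O$ is a fixed bounded smooth domain containing $\{|y|\le1/2\}$. Let $\hat f$ denote the mean of $f$ over $\e O$, and let $\mathcal I=\e^{-n}\int_{D^\e(x,x')}|\nabla f|^2dz$. Then
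\[
|\hat f(x')-\hat f(x)|^2\le\frac{x'-x}{|O|}\,\mathcal I .
\]
The trace and Poincar\'e inequalities on $(0,1)\times O$, rescaled by $\e$, give $|\hat f-\bar f|^2\le C_O\,\e\,\mathcal I$ at $x$ and at $x'$. Hence
\begin{equation}\label{cyl}
\limsup_{\e\downarrow0}\ \e^n\Lambda^\e(x,x')\le\frac{x'-x}{|O|} .
\end{equation}

Given $0<\eta<1$, cover the compact null set $S\cap[a,b]$ by finitely many open intervals of total length less than $\eta$. Over the rest of $[a,b]$, $r^\e$ converges uniformly to the continuous function $r\ge1$. So the rest can be divided into finitely many intervals $J$, on each of which the tube contains a cylinder as above with $|O|\ge(1-\eta)\max_JV$. By (\ref{sub}) and (\ref{cyl}),
\[
\limsup_{\e\downarrow0}\ \e^n\Lambda^\e(a,b)\le C\eta+\frac1{1-\eta}\int_a^b\frac{dx}{V(x)} .
\]
Letting $\eta\downarrow0$ completes the proof.
\end{proof}

\end{document}
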